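\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\Or}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}
\title{Minimal fine-tuning in left-right symmetric models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Left-right models (LRMs) must accommodate widely separated scales, and estimates of the fine-tuning this requires differ by many orders of magnitude. Here we minimize the Barbieri--Giudice measure of the electroweak scale analytically over the $P$- or $C$-symmetric Higgs potential. At tree level the minimum is fixed by the bidoublet vevs and doublet masses, and it can be of order one for any $v_R$ and arbitrarily small $v_L$. At leading order in the loop expansion there is an irreducible tuning, which we obtain in closed form. It is at least $270\,(M_H/20\,\mathrm{TeV})^2$, where $M_H$ is the mass of the flavor-changing doublet, and it grows when $M_{W_R}$ is lowered well below $M_H$. We also show that no flavor or generalized discrete symmetry can enforce $v_L=0$ in a realistic minimal model.
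\end{abstract}

\section{Introduction}
Left-right (LR) models~\cite{LR} attribute parity violation to the vacuum, and their minimal version ties it to the see-saw mechanism~\cite{MS}. Their Higgs potential has to generate three scales: $v_R$ in the multi-TeV range or above, the electroweak scale $v$, and a triplet vacuum expectation value (vev) $v_L\lesssim1$~eV. There is no agreement on how much fine-tuning this takes.

The difficulty with a small $v_L$ was pointed out in Ref.~\cite{DGKO}. Barenboim et al.~\cite{BGNR} concluded that a low-energy spectrum like that of the Standard Model (SM) always needs cancellations to a relative accuracy $v^2/v_R^2$. From random scans, Dekens and Boer~\cite{DB,Dekens} found a tuning of order $v_R^2/v_L^2$, which drops to $v_R^4/v^4$ for $v_L=0$. They left open whether $v_L=0$ can be justified. Boer, Peeters and Zeinstra~\cite{BPZ} later traced such large values to the choice of dependent parameters. Working at tree level, with the vevs as inputs, they found at most a modest tuning.

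Beyond tree level, naturalness estimates based on heavy-particle loops~\cite{FPS} have been applied to right-handed gauge bosons~\cite{GISS,BS}. The running of the quartic couplings and the loop effects of the heavy doublet have been studied in connection with perturbativity~\cite{Rothstein,MNN,MSV}. To our knowledge, the smallest tuning that the model allows has not been determined.

Here we determine it, by deriving lower bounds and constructing parameters that saturate them. Section~\ref{model} introduces the model and the measure. The tree-level minimum is found in section~\ref{tree}, and our main result, the one-loop minimum of Eq.~\eqref{main}, in section~\ref{loop}. Section~\ref{nogo} shows that $v_L=0$ cannot follow from a symmetry.

\section{Minimal left-right models}\label{model}
The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with $g_L=g_R=g$ and $U(1)$ coupling $g_X$. The fermions form three generations of doublets $Q_{L,R}$ and $L_{L,R}$. The scalars are a bidoublet and two triplets,
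\begin{equation}
\phi=\begin{pmatrix}\phi_1^0&\phi_1^+\\ \phi_2^-&\phi_2^0\end{pmatrix},\qquad
\Delta_{L,R}=\begin{pmatrix}\delta^+_{L,R}/\sqrt2&\delta^{++}_{L,R}\\ \delta^0_{L,R}&-\delta^+_{L,R}/\sqrt2\end{pmatrix},
\end{equation}
with vevs $\sqrt2\,\langle\phi_1^0,\phi_2^0,\delta_R^0,\delta_L^0\rangle=(\ka,\ka'e^{i\al},v_R,v_Le^{i\theta_L})$ and $v^2=\ka^2+\ka'^2$. The LR symmetry is one of
\begin{align}
P:&\quad \psi_L\leftrightarrow\psi_R,&\phi&\to\phi^\dagger,&\Delta_L&\leftrightarrow\Delta_R,\nonumber\\
C:&\quad \psi_L\leftrightarrow(\psi_R)^c,&\phi&\to\phi^T,&\Delta_L&\leftrightarrow\Delta_R^*,\label{PC}
\end{align}
where $\psi=Q,L$. With $\tilde\phi=\tau_2\phi^*\tau_2$ we define
\begin{gather}
N=\Tr\,\phi^\dagger\phi,\quad D=\Tr\,\tilde\phi^\dagger\phi=2\det\phi,\quad
N_{L,R}=\Tr\,\Delta_{L,R}\Delta_{L,R}^\dagger,\quad D_{L,R}=\Tr\,\Delta_{L,R}^2,\nonumber\\
O_1=\Tr(\phi\Delta_R\phi^\dagger\Delta_L^\dagger),\quad
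O_2=\Tr(\tilde\phi\Delta_R\phi^\dagger\Delta_L^\dagger),\quad
O_3=\Tr(\phi\Delta_R\tilde\phi^\dagger\Delta_L^\dagger),
\end{gather}
and note that $|D|\le N$. The general potential is~\cite{DGKO,DB}
\begin{align}
V_H={}&-\mu_1^2N-(\mu_2^2D+\hc)-\mu_3^2(N_L+N_R)+\la_1N^2+\la_3|D|^2+(\la_2D^2+\la_4ND+\hc)\nonumber\\
&+\rho_1(N_L^2+N_R^2)+\rho_2(|D_L|^2+|D_R|^2)+\rho_3N_LN_R+(\rho_4D_LD_R^*+\hc)\nonumber\\
&+\al_1N(N_L+N_R)+\big[D(\al_2N_R+\al_{2L}N_L)+\hc\big]\nonumber\\
&+\al_3\big[\Tr(\phi\phi^\dagger\Delta_L\Delta_L^\dagger)+\Tr(\phi^\dagger\phi\Delta_R\Delta_R^\dagger)\big]
+\sum_i(\bt_iO_i+\hc).\label{V}
\end{align}
For $P$ one has $\al_{2L}=\al_2^*$, and all other parameters are real. For $C$ one has $\al_{2L}=\al_2$, and $\mu_2^2$, $\la_{2,4}$, $\rho_4$, $\al_2$ and $\bt_i$ may be complex. We treat both cases together, and label $\phi$ and $\tilde\phi$ as usual such that $\ka'<\ka$.

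We require $V_H$ to be bounded from below. Setting $\Delta_{L,R}=0$ and $\phi\propto e^{i\vartheta}\mathbf 1$, and averaging the quartic terms over $\vartheta$, gives the necessary condition
\begin{equation}
\la_1+\la_3\ge0.\label{bfb}
\end{equation}

We work in the decoupling regime, where the couplings are bounded and every non-SM scalar has a mass that is a fixed multiple of $v_R\gg v$. Before electroweak symmetry breaking $v_R^2=\mu_3^2/\rho_1$. The fields $\mathrm{Re}\,\delta_R^0$, $\delta_R^{++}$ and $\Delta_L$ then have squared masses
\begin{equation}
M_0^2=2\rho_1v_R^2,\qquad M_{++}^2=2\rho_2v_R^2,\qquad M_\Delta^2=\tfrac12(\rho_3-2\rho_1)v_R^2 .
\end{equation}
The two doublets in $\phi$ have a hermitian mass matrix with entries
\begin{equation}
\cM_{11}=-\mu_1^2+\tfrac12\al_1v_R^2,\qquad \cM_{12}=-2\mu_2^2+\al_2v_R^2,\qquad \cM_{22}=\cM_{11}+\tfrac12\al_3v_R^2 .\label{M}
\end{equation}
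We call its eigenvalues $m_0^2$ and $m_0^2+M_H^2$. The light eigenvector is $(c,se^{i\al})$, with $c=\ka/v$ and $s=\ka'/v$ at leading order, so that
\begin{equation}
\cM_{11}=m_0^2+s^2M_H^2,\qquad \cM_{12}e^{i\al}=-scM_H^2,\qquad \tfrac12\al_3v_R^2=(c^2-s^2)M_H^2 .\label{eig}
\end{equation}
The heavy doublet mediates meson mixing at tree level, and limits on $M_H$ are of order $20$~TeV~\cite{BMN,MSV}.

To quantify the tuning we use the standard measure~\cite{BG} for the electroweak scale,
\begin{equation}
\Delta=\max_p\left|\frac{\partial\ln v^2}{\partial\ln p}\right| ,\label{BGdef}
\end{equation}
where $p$ runs over the moduli of the independent parameters in Eq.~\eqref{V}. In the language of Refs.~\cite{DB,Dekens,BPZ}, we always solve the minimum conditions for the vevs, so no choice of dependent parameters remains.

Integrating out the heavy fields leaves the SM potential $m^2|H|^2+\la|H|^4$. At leading order $v^2=-m^2/\la$ and $m_h^2=-2m^2$. The logarithmic derivatives of $\la$ do not grow with $v_R$, and higher-dimensional operators give relative corrections of order $v^2/v_R^2$. Hence
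\begin{equation}
\Delta=\frac{2T}{m_h^2}+\Or(1),\qquad T=\max_p|T_p|,\qquad T_p=p\,\frac{\partial m^2}{\partial p}.\label{T}
\end{equation}
We write $T_{\mu_i}$ for the derivative with respect to $\ln|\mu_i^2|$.

\section{The $P$- or $C$-symmetric LRMs at tree level}\label{tree}
At tree level, the smallest tuning compatible with given $\ka$, $\ka'$, $v_R$, $m_h$ and $M_H$ is
\begin{equation}
\Delta_{\rm min}^{\rm tree}=\frac{2\ka^2\ka'^2}{v^4}\,\frac{M_H^2}{m_h^2}+\Or(1).\label{treemin}
\end{equation}
To see this, we set $m^2=m_0^2$ and apply first-order perturbation theory to Eq.~\eqref{M}. Using Eq.~\eqref{eig},
\begin{gather}
T_{\mu_1}=-\mu_1^2,\qquad T_{\al_1}=\tfrac12\al_1v_R^2,\qquad T_{\al_3}=s^2(c^2-s^2)M_H^2,\nonumber\\
T_{\mu_2}=-4sc\,\mathrm{Re}(\mu_2^2e^{i\al}),\qquad T_{\al_2}=2sc\,v_R^2\,\mathrm{Re}(\al_2e^{i\al}),\nonumber\\
T_{\mu_3}=-T_{\rho_1}=T_{\al_1}+T_{\al_2}+T_{\al_3},\label{Ttree}
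\end{gather}
and all other $T_p$ vanish. In particular,
\begin{equation}
T_{\mu_2}+T_{\al_2}=-2s^2c^2M_H^2,\label{sumrule}
\end{equation}
which implies $T\ge s^2c^2M_H^2$.

This bound is reached for real parameters with
\begin{equation}
2\mu_2^2=-\al_2v_R^2=\tfrac12scM_H^2,\qquad \tfrac12\al_1v_R^2=s^4M_H^2,\qquad -\mu_1^2=s^2c^2M_H^2+m_0^2 .
\end{equation}
Then $T_{\mu_3}=0$, and no $|T_p|$ exceeds $s^2c^2M_H^2+|m_0^2|$. We complete the choice with $\la_1=m_h^2/2v^2$, $\la_{2,3,4}=\rho_4=\bt_{1,3}=0$, $\rho_2>0$, $\rho_3=4\rho_1$ and $\rho_1>\al_2^2/\la_1$. For small $\bt_2$ the quartic potential is positive and the stationary point is a minimum. This establishes Eq.~\eqref{treemin}.

The $\bt_i$ do not appear in Eq.~\eqref{Ttree}. Any small value $v_L=|\bt_2|\ka^2v_R/2M_\Delta^2$ can therefore be obtained without increasing the tuning.

For $\ka'=0$ the construction has $\mu_2^2=\al_1=\al_2=0$, and the minimum conditions can be solved exactly. Taking $\bt_2\le0$ and $\theta_L=0$, they read
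\begin{equation}
\ka^2=\frac{\mu_1^2}{\la_1-\bt_2^2/(\rho_3-2\rho_1)},\qquad v_R^2+v_L^2=\frac{\mu_3^2}{\rho_1},\qquad v_Lv_R=-\frac{\bt_2\ka^2}{\rho_3-2\rho_1}.\label{exact}
\end{equation}
At $\rho_3=4\rho_1$, every logarithmic derivative of $\ka^2$, $v_R^2$ and $v_Lv_R$ is at most 2 in modulus, up to terms that vanish with $\bt_2$. The same holds for the measure of Ref.~\cite{Dekens} if one solves for $\mu_1^2$, $\mu_3^2$ and $\bt_2$. Yet $M_H^2\simeq\al_3v_R^2/2$ is arbitrarily large.

Thus none of the scalings $v_R^2/v_L^2$, $v_R^4/v^4$ or $v_R^2/v^2$ is unavoidable at tree level. The argument of Ref.~\cite{BGNR}, that weak-scale $\mu_{1,2}$ force $\al_3$ to be small, does not apply when $\ka'/\ka$ is small. The example does rely on a small $\al_1$, which no symmetry protects. The tuning that cannot be removed is therefore set by loops.

\section{The $P$- or $C$-symmetric LRMs at one loop}\label{loop}
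We now take the $p$ in Eq.~\eqref{BGdef} to be $\overline{\rm MS}$ parameters at a scale $\Lambda$, and write $\ep=1/16\pi^2$ and $\ell_X=\ln(\Lambda^2/M_X^2)$. We make three assumptions in addition to those of section~\ref{model}.
\begin{enumerate}
\item The parameters are specified above the heavy spectrum, with $\ell_X\ge1$ for every heavy boson. That is, $\Lambda\ge1.65\,M_X$.
\item Loop effects matter but remain perturbative: $v^2\ll\ep v_R^2$ and $\ep\ln(\Lambda/v)\ll1$. We keep the leading order in $\ep$ at fixed ratios of heavy masses.
\item The neutrino Dirac Yukawa couplings $y_D$ are negligible. They would shift $m^2$ by $\Or(\ep y_D^2M_N^2)$, and $y_D^2\sim m_\nu M_N/v^2$ is tiny in an ordinary see-saw with multi-TeV masses $M_N$.
\end{enumerate}
Define $\ell_V=(\ell_{W_R}+\ell_{Z_R})/2$ and
\begin{gather}
A=\frac{M_H^4}{v_R^2}=\frac{g^2M_H^4}{2M_{W_R}^2},\qquad G=3g^2M_{W_R}^2,\nonumber\\
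\Sigma=A(\ell_H+1)+G\big(\ell_V+\tfrac13\big),\qquad \Sigma'=A(2\ell_H+1),\qquad
\Sigma_\la=\frac{2m_h^2}{v^2}M_H^2(\ell_H+1).
\end{gather}
Then the infimum of $\Delta$ over all potentials with given $v$, $m_h$, $M_{W_R}$ and $M_H$ is, at leading order,
\begin{equation}
\boxed{\;\Delta_{\rm min}=\frac{1}{8\pi^2m_h^2}\,\max\left\{\frac{\Sigma+\Sigma'}{3},\ \frac{\Sigma}{2},\ \Sigma_\la\right\}.\;}\label{main}
\end{equation}
The result is the same for $P$ and $C$. The minimization includes $\ka'/\ka$, the phases, the $\bt_i$ and the triplet masses. The derivation has four steps.

\paragraph{Reduction of the parameter space.}
Write $m^2=m_0^2-\ep\hat\Sigma$, where $\hat\Sigma$ is the one-loop threshold correction. In the decoupling regime it is a smooth function of the parameters, so it changes each $T_p$ by $\Or(\ep v_R^2)$. Only points with $T=\Or(\ep v_R^2)$ can compete with Eq.~\eqref{main}, and at such points the tree-level $T_p$ are also $\Or(\ep v_R^2)$.

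Since $c^2>1/2$, Eqs.~\eqref{Ttree} and \eqref{sumrule} then show that $\mu_1^2/v_R^2$, $\al_1$ and $s^2$ are all $\Or(\ep)$. Up to relative errors $\Or(\sqrt\ep)$, we may thus evaluate $\hat\Sigma$ and its derivatives on the surface
\begin{equation}
\mu_1^2=\al_1=\cM_{12}=0 .\label{surface}
\end{equation}
We do not assume that $\al_2$ or the $\bt_i$ are small.

On this surface the light Higgs field lies along $\phi_1^0=\ka/\sqrt2$, and $M_H^2=\al_3v_R^2/2$. The eigenvalue $m_0^2$ is stationary in $v_R$, so the one-loop shift of $v_R$ does not contribute. The only heavy field with a tadpole of order $\ka^2$ is $\delta_L^0$. By $SU(2)_L$ invariance its shift affects the potential only at order $\ka^4$, where it gives $\la=\la_1-|\bt_2|^2/(\rho_3-2\rho_1)$. It follows that
\begin{equation}
\la_1\ge m_h^2/2v^2 .\label{la1}
\end{equation}

\paragraph{The threshold correction.}
The bosonic one-loop potential in Landau gauge is~\cite{CW}
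\begin{equation}
V_1=\frac\ep4\sum_{\rm scalars}M^4\Big(\ln\frac{M^2}{\Lambda^2}-\frac32\Big)+\frac{3\ep}4\sum_{\rm vectors}M^4\Big(\ln\frac{M^2}{\Lambda^2}-\frac56\Big),
\end{equation}
with sums over real fields. Its term of order $\ka^2$ equals $-\ep\hat\Sigma\ka^2/2$. Quarks and charged leptons contribute only at order $\ka^4$.

The heavy vector masses in the background $\ka$ are
\begin{equation}
M_{W_R}^2=\tfrac12g^2v_R^2+\tfrac14g^2\ka^2,\qquad M_{Z_R}^2=(g^2+g_X^2)v_R^2+\frac{g^4\ka^2}{4(g^2+g_X^2)}+\Or(\ka^4).
\end{equation}
Each real vector adds $3M^2(\partial M^2/\partial\ka^2)(\ell+\frac13)$ to $\hat\Sigma$. Together they give $G(\ell_V+\frac13)$.

Write the mass matrix of the real scalars as $M_i^2\delta_{ij}+\ka W_{ij}+\ka^2Z_{ij}$. Second-order perturbation theory gives their contribution to $\hat\Sigma$ as
\begin{equation}
\sum_iZ_{ii}M_i^2(\ell_i+1)+\sum_{i<j}W_{ij}^2B_{ij},\qquad
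B_{ij}=\int_0^1dt\,\ln\frac{\Lambda^2}{y_{ij}},\label{pert}
\end{equation}
where $y_{ij}=tM_i^2+(1-t)M_j^2$. From Eq.~\eqref{V}, the $Z_{ii}$ summed over the real components of each massive field are
\begin{equation}
\begin{array}{c|ccccccc}
\text{field}&\phi_1^+&\phi_2^0&\mathrm{Re}\,\delta_R^0&\delta_R^{++}&\delta_L^0&\delta_L^+&\delta_L^{++}\\ \hline
\sum Z_{ii}&2\la_1&2\la_1+4\la_3&0&\al_3&0&\al_3/2&\al_3
\end{array}
\end{equation}
The coupling $\la_2$ cancels between the two components of $\phi_2^0$, while $\la_4$ and the $\bt_i$ enter $Z$ only off the diagonal.

The matrix $W$ has three sources. First, the $\al_3$ term contains $\al_3|v_R\phi_1^+/\sqrt2+\ka\delta_R^+/2|^2$. It couples $\phi_1^+$ to the Goldstone boson $\delta_R^+$, with $W=\al_3v_R/2\sqrt2$ and $B=\ell_H+1$ for each of two real pairs. This gives $A(\ell_H+1)$. Second, $\al_2$ couples $\phi_2^0$ to $\mathrm{Re}\,\delta_R^0$. Third, the $\bt_i$ couple $\Delta_L$ to $\phi$.

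These sources connect different pairs of fields, so they do not interfere, and none connects two massless fields. Denote the entries from the last two sources by $w_k$. They do not depend on $\al_3$ or $\la_1$. Altogether $\hat\Sigma=\Sigma+R$, with
\begin{equation}
R=4(\la_1+\la_3)M_H^2(\ell_H+1)+\al_3M_{++}^2(\ell_{++}+1)+\tfrac32\al_3M_\Delta^2(\ell_\Delta+1)+\sum_kw_k^2B_k .\label{R}
\end{equation}

\paragraph{The lower bound.}
Let a prime denote $\al_3\,\partial/\partial\al_3$, which agrees with the definition of $\Sigma'$ above. The key observation is that
\begin{equation}
R\ge0\qquad\text{and}\qquad R+R'\ge0 .\label{pos}
\end{equation}
The first inequality holds term by term, because of Eq.~\eqref{bfb} and $\al_3>0$. In $R+R'$ the first term of Eq.~\eqref{R} becomes $4(\la_1+\la_3)M_H^2(2\ell_H+1)$, and the next two are doubled. In the last term the integrand of $B_k$ becomes $\ln(\Lambda^2/y)-y'/y$. This is non-negative, since $0\le y'\le y$ and $\ln(\Lambda^2/y)\ge1$.

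Now put $x=s^2M_H^2\ge0$. As $m^2=\Or(v^2)$ is negligible, we have $m_0^2=\ep\hat\Sigma$. The loop corrections to $T_{\mu_1}$ and $T_{\al_1}$ are $\Or(\ep^2)$, because these parameters are themselves $\Or(\ep)$. Equations~\eqref{eig}, \eqref{Ttree} and \eqref{R} then give, at order $\ep$,
\begin{equation}
T_{\mu_1}+T_{\al_1}=x+\ep\hat\Sigma,\qquad T_{\al_3}=x-\ep\hat\Sigma',\qquad T_{\la_1}=-4\ep\la_1M_H^2(\ell_H+1).\label{Tloop}
\end{equation}
With Eqs.~\eqref{la1} and \eqref{pos} we obtain
\begin{equation}
3T\ge T_{\mu_1}+T_{\al_1}-T_{\al_3}\ge\ep(\Sigma+\Sigma'),\qquad
2T\ge T_{\mu_1}+T_{\al_1}\ge\ep\Sigma,\qquad T\ge\ep\Sigma_\la .
\end{equation}
By Eq.~\eqref{T}, $\Delta$ is at least the right-hand side of Eq.~\eqref{main}.

\paragraph{Saturating the bound.}
Take real parameters, so that $V_H$ respects both $P$ and $C$. For a small fixed $\eta>0$, set $\la_{2,4}=\rho_4=\bt_{1,3}=0$ and
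\begin{gather}
\la_1=\frac{m_h^2}{2v^2},\qquad \la_3=-(1-\eta)\la_1,\qquad \rho_1=\rho_2=\tfrac14\rho_3=\eta,\qquad
x=\ep\max\Big\{0,\frac{2\Sigma'-\Sigma}{3}\Big\},\nonumber\\
-\mu_1^2=\tfrac12\al_1v_R^2=\tfrac12(x+\ep\hat\Sigma+m^2),\qquad 2\mu_2^2=-\al_2v_R^2=\tfrac12scM_H^2 .\label{point}
\end{gather}
The remaining parameters $\mu_3^2$, $\al_3$ and $\bt_2$ are fixed by $v_R$, $M_H$ and the desired $v_L\ll v^2/v_R$.

For $\ep,\bt_2,m^2\to0$ the potential is, up to a constant,
\begin{equation}
\la_1\big[N^2-(1-\eta)|D|^2\big]+\eta\big[(N_L+N_R-\tfrac12v_R^2)^2+2N_LN_R+|D_L|^2+|D_R|^2\big]
\end{equation}
plus the non-negative $\al_3$ term. Its quartic part is strictly positive. It vanishes only on the gauge orbit of the vacuum with $v_R\ne0$ and $\phi=\Delta_L=0$, and on the mirror image of that orbit. After a small perturbation $V_H$ is still bounded from below, and its global minimum lies near these orbits. There the low-energy SM potential applies, so this minimum is the desired vacuum.

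It remains to check all the $T_p$. We drop terms of relative order $\eta\ln\eta$, which include $R$, $R'$, $T_{\rho_2}$ and $T_{\rho_3}$.
\begin{itemize}
\item If $2\Sigma'\ge\Sigma$, then $T_{\mu_1}=T_{\al_1}=-T_{\al_3}=\ep(\Sigma+\Sigma')/3$. Also $T_{\mu_2}=T_{\al_2}=-x$, and $x\le T_{\mu_1}$ because $\Sigma'\le2\Sigma$.
\item If $2\Sigma'<\Sigma$, then $x=0$ and $T_{\mu_1}=T_{\al_1}=\ep\Sigma/2>|T_{\al_3}|$.
\item In both cases $T_{\la_3}=-T_{\la_1}=\ep\Sigma_\la$.
\item Dimensional analysis gives $T_{\mu_1}+T_{\mu_2}+T_{\mu_3}+\partial m^2/\partial\ln\Lambda^2=m^2\simeq0$. Hence $T_{\mu_3}=-T_{\rho_1}=x+\ep(A+G)-T_{\mu_1}$. Since $0\le A+G\le\Sigma$, this lies between $-T_{\mu_1}$ and $T_{\mu_1}$.
\end{itemize}
The other $T_p$ vanish or, in the case of $\bt_2$, are negligible. Taking $\eta\to0$ after the expansion in $\ep$ establishes Eq.~\eqref{main}.

\paragraph{Consequences.}
A bound that depends on neither $\Lambda$ nor $M_{W_R}$ follows from $\ell_{H,V}\ge1$ and $AG=\frac32g^4M_H^4$. These imply $(\Sigma+\Sigma')/3\ge\frac53A+\frac49G\ge\frac23\sqrt{10}\,g^2M_H^2$, so that
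\begin{equation}
\Delta\ge\frac{\sqrt{10}\,g^2M_H^2}{12\pi^2m_h^2}\simeq270\left(\frac{M_H}{20\ \rm TeV}\right)^2\label{floor}
\end{equation}
for $g^2=0.40$ and $m_h=125$~GeV. It is therefore the flavor bound on $M_H$ that sets the smallest possible tuning.

Table~\ref{tab} evaluates Eq.~\eqref{main} for three values of $M_{W_R}$. A generic point becomes more tuned as $M_{W_R}$ increases, but over this range the minimum decreases. The reason is that a light $W_R$ needs a large $\al_3$ to keep the second doublet heavy, and $A=\al_3M_H^2/2$. The entries are leading-order values. Higher orders can be sizable, in particular in the first row, where $\al_3$ is large.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
$M_{W_R}$ (TeV)&$\al_3$&$\Delta_{\rm min}$&$v_R^2/m_h^2$\\ \hline
6&4.4&$1.8\times10^3$&$1.2\times10^4$\\
10&1.6&$7.5\times10^2$&$3.2\times10^4$\\
15&0.71&$4.7\times10^2$&$7.2\times10^4$
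\end{tabular}
\caption{The minimal tuning for $M_H=20$~TeV, $\Lambda=50$~TeV, $g^2=0.40$ and $M_{Z_R}=1.7M_{W_R}$. The last column is the tree-level sensitivity to $\al_1$ at a point with $\al_1=1$.}
\label{tab}
\end{table}

\section{The LRMs with $v_L=0$}\label{nogo}
We finally turn to the question raised in Ref.~\cite{Dekens}, whether $v_L=\bt_i=0$, or $v_L=0$ alone, can be justified. It was argued in Refs.~\cite{DGKO,BGNR} that symmetries which remove all the $\bt_i$ conflict with the Majorana couplings. The argument below allows an arbitrary flavor group, and also covers $v_L=0$ with nonzero $\bt_i$.

By a symmetry we mean an invariance of the Lagrangian that acts linearly on the fields and their conjugates, possibly with a space reflection, and that maps the gauge group to itself. The Yukawa interactions are
\begin{equation}
-\mathcal L_Y=\bar Q_L(\Gamma\phi+\tilde\Gamma\tilde\phi)Q_R+\bar L_L(h\phi+\tilde h\tilde\phi)L_R+\sum_{X=L,R}L_X^TC\,f_X\,i\tau_2\Delta_XL_X+\hc,
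\end{equation}
with $f_L=f_R$ for $P$ and $f_L=f_R^*$ for $C$.

Suppose that the vacuum has $v_L=0$, $\al_3v_R^2\gg v^2$ and heavy Majorana neutrinos, and that it gives realistic fermion masses and mixings at tree level. \emph{Then there is a phase $\chi$ for which $e^{i\chi}O_2+\hc$ is invariant under every symmetry of the model.}

This operator can thus be added with any small coefficient. At $v_L=0$ it leaves the equations for the other vevs unchanged, but gives $\delta_L^0$ a tadpole proportional to $\ka^2v_R\neq0$. Consequently no symmetry enforces $v_L=0$.

We use the familiar fact that the observed mixing leaves no unbroken flavor symmetry (see e.g.\ Ref.~\cite{LNS}). Let a unitary $U$ commute with two nondegenerate hermitian matrices, whose relative mixing matrix has a column without zeros. Then $U$ is diagonal in the first eigenbasis and has that column as an eigenvector, so $U\propto\mathbf 1$. Both the quark and the lepton mixing matrices have such a column.

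Up to a gauge transformation, every symmetry is one of $1$, $C$, $P$ or $CP$, combined with a transformation that commutes with the gauge group. The latter consists of unitary flavor rotations, phases of $\Delta_{L,R}$, and either $\phi\to e^{i\theta}\phi$ or $\phi\to e^{i\theta}\tilde\phi$. The last option is excluded: it reverses the sign of $\al_3$, because $\tilde\phi^\dagger\tilde\phi=N\mathbf 1-\phi^\dagger\phi$. We consider the four types in turn.

\paragraph{Type $1$.}
Assume first that $e^{2i\theta}\ne1$, which forces $\mu_2^2=\la_4=\al_2=0$. If $\ka'\neq0$, the difference of the minimum conditions for $\ka'^2$ and $\ka^2$ is
\begin{equation}
\tfrac14\al_3v_R^2+\big[\la_3+2\,\mathrm{Re}(\la_2e^{2i\al})\big](\ka^2-\ka'^2)=0 ,
\end{equation}
which contradicts $\al_3v_R^2\gg v^2$. Hence $\ka'=0$, and the quark mass matrices are $M_u\propto\Gamma$ and $M_d\propto\tilde\Gamma$.

Invariance under $Q_{L,R}\to U_{L,R}Q_{L,R}$ requires $U_L^\dagger\Gamma U_R=e^{-i\theta}\Gamma$ and $U_L^\dagger\tilde\Gamma U_R=e^{i\theta}\tilde\Gamma$. So $U_L$ commutes with $M_uM_u^\dagger$ and $M_dM_d^\dagger$, and is a multiple of the identity. As $\Gamma$ and $\tilde\Gamma$ are invertible, $U_R=e^{-i\theta}U_L=e^{i\theta}U_L$, a contradiction. We conclude that $\phi\to\pm\phi$.

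We can now compose the symmetry with the center of $SU(2)_R$ and a $B-L$ rotation, so that it fixes $\phi$ and $\Delta_R$. Since $v_L=0$, it then leaves the vacuum invariant. Its action $L_L\to UL_L$ commutes with $M_eM_e^\dagger$ and satisfies $U^TM_\nu U=M_\nu$, where $M_e$ and $M_\nu$ are the charged-lepton and light-neutrino mass matrices. In particular $U$ commutes with $M_\nu^\dagger M_\nu$, so $U\propto\mathbf 1$, and $M_\nu\ne0$ gives $U=\pm\mathbf 1$.

The LR symmetry and $f_R\ne0$ imply $f_L\ne0$, so $\Delta_L$ is fixed as well. Every symmetry of type $1$ therefore preserves $O_2$, and acts on the flavors of $L_L$ as a multiple of the identity.

\paragraph{Type $C$.}
The general transformation is
\begin{equation}
\phi\to e^{i\theta}\phi^T,\quad \Delta_L\to e^{ia}\Delta_R^*,\quad \Delta_R\to e^{ib}\Delta_L^*,\quad L_L\to U_1(L_R)^c,\quad (L_R)^c\to U_2L_L ,
\end{equation}
under which $O_2\to e^{-2i\theta}e^{i(b-a)}O_2$. Its square is of type $1$, with $\phi\to e^{2i\theta}\phi$ and $\Delta_L\to e^{i(a-b)}\Delta_L$. By the previous case, $e^{2i\theta}=\pm1$ and $U_1U_2=\zeta\mathbf 1$ for some phase $\zeta$. Then also $U_2U_1=\zeta\mathbf 1$.

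Invariance of the lepton Dirac and Majorana couplings under the square gives $\zeta^2e^{2i\theta}=1$ and $\zeta^2e^{i(a-b)}=1$. Thus $\zeta^2=\pm1$, and $O_2\to\zeta^4O_2=O_2$.

\paragraph{Types $P$ and $CP$.}
These map $O_2\to e^{i\omega}O_2^\dagger$. Any two of them differ by a symmetry of type $1$ or $C$, so they all have the same $\omega$. The choice $\chi=-\omega/2$ gives the invariant operator, which completes the proof.

\medskip
This result concerns exact symmetries with the minimal field content. A small nonzero $v_L$ remains technically natural~\cite{MS,MSV}, and can result from a broken horizontal symmetry~\cite{Kiers}.

\section{Conclusions}
In summary, we have found the minimal fine-tuning of the electroweak scale in the minimal $P$- or $C$-symmetric LRMs. At tree level it is given by Eq.~\eqref{treemin}, and is of order one for small enough $\ka'/\ka$. At one loop, vacuum stability prevents the other scalar couplings from canceling the contributions of $W_R$, $Z_R$ and the heavy doublet. This leads to the sharp result of Eq.~\eqref{main}, which amounts to at least one part in a few hundred for $M_H\simeq20$~TeV. Setting $v_L=0$ does not lower this minimum, and no symmetry of a realistic minimal model can enforce it.

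Like any Barbieri--Giudice value, the minimum refers to a definite set of parameters, here the conventional one of Eq.~\eqref{V}. We have not treated two-loop corrections, large neutrino Dirac couplings, or triplet scalars so light that loops dominate their masses.

\end{document}
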